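\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{letterlemma}{Lemma}
\renewcommand{\theletterlemma}{\Alph{letterlemma}}
\numberwithin{equation}{section}

\newcommand{\nm}[1]{\lVert#1\rVert}
\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\DD}{\widehat{\mathcal{D}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}_+}
\newcommand{\Hol}{\mathcal{H}}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\vr}{\varrho}
\newcommand{\wh}{\widehat}
\newcommand{\Ho}{H_\omega}
\newenvironment{Prf}[1]{\par\medskip\noindent\emph{Proof of #1.}}{\hfill$\Box$\par\medskip}

\begin{document}

\title[Hilbert-type operator on Bergman spaces]{Hilbert-type operator on Bergman spaces induced by arbitrary radial weights}
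\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Hilbert operator, Bergman space, radial weight, Hardy--Littlewood inequality, coefficient multiplier.}

\begin{abstract}
Let $H_\omega$ be the Hilbert-type operator induced by a radial weight $\omega$. For $1<p\le q\le2$ we characterize the boundedness of $H_\omega:A^p_\nu\to A^q_\mu$, and that of $H_\omega$ from a weighted Lebesgue space on $[0,1)$ to $A^q_\mu$. Nothing is assumed about the radial weights $\omega,\nu,\mu$, and the constants in the norm estimates do not depend on them. Under a compatibility condition, which holds for all $\nu$ and $\mu$ when $\omega$ is upper doubling, we obtain a characterization by moments for all $1<p\le q<\infty$. This confirms a conjecture of Norrbo. For every $p>2$ we show that the general criterion fails, even when $q=p$ and $\mu=\nu$, and that the boundedness problem on $A^p_\nu$ contains the description of the coefficient multipliers from $\ell^p$ to $H^p$.
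\end{abstract}

\maketitle

\section{Introduction}

We write $\Hol(\D)$ for the set of functions $f(z)=\sum_{k\ge0}\wh f(k)z^k$ analytic in the unit disc $\D$, $M_p(r,f)$ for their integral means, and $H^p$ for the Hardy spaces. A radial weight is a nonnegative function $\nu\in L^1[0,1)$ such that $\wh\nu(r)=\int_r^1\nu(s)\,ds>0$ for all $r<1$. Its moments are $\nu_x=\int_0^1r^x\nu(r)\,dr$, and the Bergman space $A^p_\nu$ consists of the $f\in\Hol(\D)$ with
$$
\nm f_{A^p_\nu}^p=2\int_0^1M_p^p(r,f)\,r\nu(r)\,dr<\infty .
$$
The weight is upper doubling, $\nu\in\DD$, if $\wh\nu(r)\le C\,\wh\nu(\frac{1+r}2)$ for $0\le r<1$. For a measurable $v:[0,1)\to(0,\infty)$ we put $L^p_{v,[0,1)}=L^p([0,1),v\,dt)$.

Pel\'aez and de la Rosa \cite{PdR} associated with each radial weight $\om$ the operator
$$
\Ho(f)(z)=\int_0^1f(t)K^\om_t(z)\om(t)\,dt,\qquad
K^\om_t(z)=\frac1z\int_0^zB^\om_t(u)\,du=\sum_{n=0}^\infty\frac{t^nz^n}{2(n+1)\om_{2n+1}},
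$$
where $B^\om_t$ is the reproducing kernel of $A^2_\om$. For $\om=1$ this is the classical Hilbert operator $H$. Boundedness of $\Ho:X\to Y$ will always include the requirement $\int_0^1|f|\om\,dt<\infty$ for $f\in X$. We put $\nm\Ho_{X\to Y}=\infty$ if the operator is not bounded.

According to \cite[Theorem~4]{PdR}, if $1<p<\infty$ and $\om\in\DD$, then $\Ho:L^p_{\wh\nu,[0,1)}\to A^p_\nu$ is bounded exactly when
\begin{equation}\label{eq:source}
\sup_{0<r<1}\Big(1+\int_0^r\frac{\wh\nu(t)}{\wh\om(t)^p}\,dt\Big)^{\frac1p}
\Big(\int_r^1\om(t)^{p'}\wh\nu(t)^{1-p'}\,dt\Big)^{\frac1{p'}}<\infty ,
\end{equation}
and in that case $\Ho$ is bounded on $A^p_\nu$. This raises two questions: what happens when $\om\notin\DD$, and which condition is necessary and sufficient on $A^p_\nu$ itself. Their analogues for Hardy spaces were answered by Merch\'an, Pel\'aez and de la Rosa \cite{MPR}, who showed in particular that boundedness on $H^p$ forces $\om\in\DD$. For Bergman spaces, the other results we know of concern $\om=1$. They cover standard weights \cite{Di,JK}, regular weights \cite[Theorem~2]{PR}, and logarithmic perturbations of the critical standard weight \cite{No}.

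On Bergman spaces doubling is not necessary (see Section~\ref{sec:fc}), so the dyadic scale has to be replaced by one adapted to the weight. For $k\in\N_0=\N\cup\{0\}$ we define
$$
d_{p,\nu}(k)=\#\big\{h\in\{0,1,\dots,k\}:\ \nu_{p(k-h)+1}\,\nu_{p(k+h)+1}\le4\,\nu_{pk+1}^2\big\}.
$$
This is the length of the range around $k$ on which the norms of the monomials behave like a geometric sequence. It is comparable to $k+1$ if $\nu\in\DD$. The corresponding Hardy--Littlewood space $HL^p_\nu$ is given by the norm
$$
\nm f_{HL^p_\nu}^p=2\sum_{k=0}^\infty|\wh f(k)|^p\,\nu_{pk+1}\,d_{p,\nu}(k)^{p-2}.
$$
Let $S_nf=\sum_{k\le n}\wh f(k)z^k$, so that
$$
S_n\Ho(z^k)=\sum_{m=0}^n\frac{\om_{m+k}}{2(m+1)\om_{2m+1}}\,z^m .
$$
Given $p,\om,\nu,v$, and $Y\in\{A^q_\mu,HL^q_\mu\}$, we set
\begin{align*}
\M(Y)&=\sup_{n,k\in\N_0}\frac{\nm{S_n\Ho(z^k)}_Y}{\om_{n+k}}
\Bigg(\sum_{j=0}^k\frac{\om_{n+j}^{p'}\,d_{p,\nu}(j)^{p'-2}}{\nu_{pj+1}^{p'-1}}\Bigg)^{\frac1{p'}},\\
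\LL(Y)&=\sup_{n\in\N_0,\ 0<r<1}\frac{\nm{S_nK^\om_r}_Y}{r^n}
\Big(\int_0^rt^{np'}\om(t)^{p'}v(t)^{1-p'}\,dt\Big)^{\frac1{p'}} .
\end{align*}
Our main result, applied with $q=p$, $\mu=\nu$ and $v=\wh\nu$, answers both questions for $1<p\le2$.

\begin{theorem}\label{th:main}
Let $1<p\le q\le2$, let $\om,\nu,\mu$ be radial weights and let $v:[0,1)\to(0,\infty)$ be measurable. Then
$$
\nm\Ho_{A^p_\nu\to A^q_\mu}\asymp\M(A^q_\mu)
\qquad\text{and}\qquad
\nm\Ho_{L^p_{v,[0,1)}\to A^q_\mu}\asymp\LL(A^q_\mu),
$$
with constants depending only on $p$ and $q$. The lower bounds for the two operator norms hold for all $1<p,q<\infty$.
\end{theorem}

There are two steps in the proof. First we show that $A^p_\nu$ and $HL^p_\nu$ satisfy the Hardy--Littlewood inequalities for every radial weight, and that their restrictions to $[0,1)$ majorize each other. Then we split the Taylor series of $\Ho(f)$ into blocks, depending on $f$, on each of which it agrees with a single $\Ho(z^k)$ up to a multiplier of bounded variation. No estimates of Bergman kernels are needed.

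If the scale of $\om$ is not finer than that of the target space, every exponent can be treated, and the condition for $A^p_\nu$ involves moments only.

\begin{theorem}\label{th:moments}
Let $1<p,q<\infty$ and let $\om,\nu,\mu,v$ be as above. Assume that for some $\kappa\ge1$
\begin{equation}\label{eq:comp}
d_{q,\mu}(n)\le\kappa\,d_{2,\om}(n),\qquad n\in\N_0 .
\end{equation}
Then $\nm\Ho_{A^p_\nu\to A^q_\mu}\asymp\nm\Ho_{HL^p_\nu\to HL^q_\mu}$. If moreover $p\le q$, then
$$
\nm\Ho_{A^p_\nu\to A^q_\mu}\asymp\M(HL^q_\mu)
\qquad\text{and}\qquad
\nm\Ho_{L^p_{v,[0,1)}\to A^q_\mu}\asymp\LL(HL^q_\mu).
$$
The constants depend only on $p$, $q$ and $\kappa$.
\end{theorem}

Since $d_{q,\mu}(n)\le n+1$, condition \eqref{eq:comp} holds for every $\mu$ when $\om\in\DD$. Theorem~\ref{th:moments} therefore covers the whole setting of \cite[Theorem~4]{PdR}, and it describes the action of the classical operator $H$ between arbitrary radially weighted Bergman spaces. In Section~\ref{sec:fc} we use it to prove the conjecture stated in \cite[Section~1]{No}. On a single space the answer becomes very simple as soon as one of the weights is doubling.

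\begin{theorem}\label{th:doubling}
Let $1<p<\infty$ and let $\om,\nu$ be radial weights, at least one of which belongs to $\DD$. Then $\Ho$ is bounded on $A^p_\nu$ if and only if both belong to $\DD$ and
\begin{equation}\label{eq:doubling}
\sup_{0<r<1}\frac{\wh\om(r)^p}{(1-r)\wh\nu(r)}\int_0^r\frac{\wh\nu(t)}{\wh\om(t)^p}\,dt<\infty .
\end{equation}
\end{theorem}

Unlike \eqref{eq:source}, which requires $\om$ to be locally in $L^{p'}$, this condition depends only on the tail integrals.

One would like to have Theorem~\ref{th:main} for all $1<p=q<\infty$. This is false for every $p>2$. For a sequence $\la=\{\la_j\}_{j\ge1}$, let $\nm\la_{(\ell^p,H^p)}$ be the least $C\le\infty$ such that $\nm{\sum\la_ja_jz^j}_{H^p}\le C\nm a_{\ell^p}$ for all finite sequences $a$.

\begin{theorem}\label{th:sharp}
Let $2<p<\infty$ and let $\om$ be the radial weight with moments $\om_x=e^{-8\sqrt{2x}}$. For each sequence $\la\subset(0,1]$, the radial weight $\nu$ constructed from $\la$ in Section~\ref{sec:mult} satisfies
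$$
\M(A^p_\nu)\lesssim1\qquad\text{and}\qquad
1+\nm\Ho_{A^p_\nu\to A^p_\nu}\asymp1+\nm\la_{(\ell^p,H^p)},
$$
with constants depending only on $p$. In particular, if $\la_j=1$ for all $j$, then $\M(A^p_\nu)<\infty$ but $\Ho$ is not bounded on $A^p_\nu$.
\end{theorem}

The construction is explicit: $\la_j$ is the factor by which the norms of certain monomials are divided. Thus a criterion valid for $p>2$ and all radial weights would describe the positive multipliers from $\ell^p$ to $H^p$. We are not aware of any such description, and it cannot be one in terms of size alone. Indeed, the characteristic functions of $\{1,2,\dots,n\}$ and $\{2,4,\dots,2^n\}$ have multiplier norms comparable to $n^{1-2/p}$ and $n^{1/2-1/p}$, respectively. We do not give a characterization on $A^p_\nu$, $p>2$, beyond Theorems~\ref{th:moments} and~\ref{th:doubling}.

Section~\ref{sec:est} contains the estimates for $A^p_\nu$, and Section~\ref{sec:leb} deals with $\Ho$ on $L^p_{v,[0,1)}$ and $HL^p_\nu$. Theorems~\ref{th:main}, \ref{th:moments} and~\ref{th:doubling} are proved in Section~\ref{sec:berg}, and Theorem~\ref{th:sharp} in Section~\ref{sec:mult}. Some consequences are collected in Section~\ref{sec:fc}.

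As usual, $p'=p/(p-1)$, $a\lesssim b$ means $a\le Cb$, and $a\asymp b$ means $a\lesssim b\lesssim a$. The constants depend only on the exponents, except that they may depend on $\kappa$ when \eqref{eq:comp} is assumed, and on the weights when doubling is assumed. Sums and maxima over an interval $I$ run over the integers in $I$. We write $|I|$ for the number of these integers, and $S_If=\sum_{k\in I}\wh f(k)z^k$. Finally, $\PP$ is the set of polynomials with nonnegative coefficients.

\section{Coefficient and norm estimates in Bergman spaces}\label{sec:est}

We begin by listing the classical results that will be needed.

\begin{letterlemma}\label{le:A}
Let $1<p<\infty$ and let $X=H^p$ or $X=A^p_\nu$.
\begin{itemize}
\item[(i)] For every interval $I$ and every sequence $m$ we have $\nm{S_If}_X\lesssim\nm f_X$ and
$$
\Big\|\sum_{k\in I}m_k\wh f(k)z^k\Big\|_X\lesssim\Big(\sup_I|m|+\operatorname{Var}_Im\Big)\nm{S_If}_X,
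$$
where $\operatorname{Var}_Im$ is the total variation of $m$ on $I$.
\item[(ii)] Let $I_j$ be disjoint intervals. If $p\ge2$, then $\sum_j\nm{S_{I_j}f}_X^p\lesssim\nm f_X^p$. If $p\le2$, then $\nm{\sum_jS_{I_j}f}_X^p\lesssim\sum_j\nm{S_{I_j}f}_X^p$.
\item[(iii)] Let $\pi:\N_0\to\N$ be a bijection. Then $\sum_k|\wh f(k)|^p\pi(k)^{p-2}\lesssim\nm f_{H^p}^p$ if $p\le2$, and the reverse inequality holds if $p\ge2$.
\item[(iv)] $\nm{\sum_{k\in I}z^k}_{H^p}\asymp|I|^{1/p'}$ and $M_\infty(r,S_If)\lesssim|I|^{1/p}M_p(r,f)$.
\end{itemize}
\end{letterlemma}

For $H^p$, part (i) is the M.~Riesz theorem combined with summation by parts. Part (ii) follows from Rubio de Francia's inequality $\nm{(\sum_j|S_{I_j}f|^2)^{1/2}}_{L^p}\lesssim\nm f_{L^p}$, $p\ge2$, and its dual \cite{RdF}. Both parts pass to $A^p_\nu$ by integration in $r$. Part (iii) is Paley's theorem \cite[Chapter~XII, \S5]{Zy}. Part (iv) is the standard estimate of the Dirichlet kernel together with H\"older's inequality. For $X=HL^p_\nu$, part (i) and both inequalities in (ii) are trivial for all $p$.

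The following is contained in \cite[Lemma~2.1]{Pe}.

\begin{letterlemma}\label{le:B}
A radial weight $\om$ belongs to $\DD$ if and only if $\sup_{n\in\N}\om_n/\om_{2n}<\infty$. In that case $\om_x\asymp\wh\om(1-\frac1x)$ for $x\ge1$.
\end{letterlemma}

For the rest of this section fix $1<p<\infty$ and a radial weight $\nu$, and write
$$
d\tau(r)=2r\nu(r)\,dr,\qquad N_x=\Big(\int_0^1r^{px}\,d\tau(r)\Big)^{1/p}\quad(x\ge0),\qquad d=d_{p,\nu}.
$$
Thus $N_k=\nm{z^k}_{A^p_\nu}$, and $\psi=\log N$ is smooth, decreasing and convex. For $0\le h\le k$ put
$$
\delta(k,h)=\psi(k+h)+\psi(k-h)-2\psi(k)=\int(h-|x-k|)_+\,\psi''(x)\,dx .
$$
This is a convex increasing function of $h$ which vanishes at $h=0$, and $d(k)-1$ is the largest integer $h\le k$ with $\delta(k,h)\le\frac1p\log4$. From this and the inequality $\delta(k\pm1,h-1)\le\delta(k,h)$ we get
\begin{equation}\label{eq:d}
|d(k+1)-d(k)|\le1,\qquad d(k)\gtrsim\frac{1+h}{1+\delta(k,h)}\quad(0\le h\le k).
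\end{equation}
The choice $h=k/2$ shows that $d(k)\asymp k+1$ if $\nu\in\DD$. Since $\psi$ lies above its tangents, we also have
\begin{equation}\label{eq:tangent}
1\le\frac{N_x}{N_k\,\vr^{x-k}}\le4\quad\text{for }|x-k|\le d(k)-1,\qquad\text{where }\vr=e^{\psi'(k)}\in(0,1).
\end{equation}

We call a bounded interval $I\subset[0,\infty)$ \emph{flat}, with parameters $c,\vr>0$, if $N_x\asymp c\vr^x$ for all real $x\in I$. The idea of cutting Taylor series into such ranges, on which a weighted norm reduces to a norm on one circle, is due to Lusky \cite{Lu}.

\begin{lemma}\label{le:flat}
Let $I$ be flat with parameters $c,\vr$, and let $g=S_Ig$. Then
$$
\nm g_{A^p_\nu}\asymp cM_p(\vr,g)
\qquad\text{and}\qquad
|g(t)|\lesssim|I|^{1/p}\nm g_{A^p_\nu}\Big(\frac{t^a}{N_a}+\frac{t^b}{N_b}\Big),\quad t>0,
$$
where $a$ and $b$ are the first and the last integers in $I$. If $g\in\PP$, then $\sum_k\wh g(k)N_k\lesssim|I|^{1/p}\nm g_{A^p_\nu}$.
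\end{lemma}

\begin{proof}
Let $u_-(r)$ and $u_+(r)$ be the minimum and the maximum of $(r/\vr)^a$ and $(r/\vr)^b$. On $(0,\infty)$ the function $r^{-a}M_p(r,g)$ is nondecreasing and $r^{-b}M_p(r,g)$ is nonincreasing. Hence
$$
u_-(r)M_p(\vr,g)\le M_p(r,g)\le u_+(r)M_p(\vr,g).
$$
Flatness gives $\int u_+^p\,d\tau\lesssim c^p$. By the Cauchy--Schwarz inequality,
$$
\int u_-^p\,d\tau\int u_+^p\,d\tau\ge\big(N_{(a+b)/2}\,\vr^{-(a+b)/2}\big)^{2p}\gtrsim c^{2p}.
$$
This proves the first assertion. In the same way $|g(t)|\le u_+(t)M_\infty(\vr,g)$, so the second follows from Lemma~\ref{le:A}(iv). For the third take $t=\vr$.
\end{proof}

The next result extends the Hardy--Littlewood inequalities to all radial weights.

\begin{lemma}\label{le:HL}
We have $\nm f_{HL^p_\nu}\lesssim\nm f_{A^p_\nu}$ if $1<p\le2$, and $\nm f_{A^p_\nu}\lesssim\nm f_{HL^p_\nu}$ if $2\le p<\infty$.
\end{lemma}

\begin{proof}
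Fix $r$ with $\tau([0,r])>0$, which holds for $\tau$-almost every $r$, and put
$$
\alpha_k=\int_0^r\Big(\frac sr\Big)^{pk}d\tau(s),\qquad
\beta_k=\int_r^1\Big(\frac sr\Big)^{pk}d\tau(s),\qquad
\phi_k(r)=\frac{\min\{\alpha_k,\beta_k\}}{\alpha_k+\beta_k}.
$$
As $\alpha_k$ decreases and $\beta_k$ increases, the sets $L_i=\{k:2^i\le\beta_k/\alpha_k<2^{i+1}\}$, $i\in\mathbb Z$, are intervals of integers. On $L_i$ each of $\alpha_k$ and $\beta_k$ varies by a factor at most $2$, and hence so does $\alpha_k+\beta_k=N_k^pr^{-pk}$. It follows that $d(k)>h$ whenever $k\pm h\in L_i$. Therefore $\#\{k\in L_i:d(k)\le x\}\le2x$ for all $x>0$.

On $L_i$ we also have $\phi_k(r)\le2^{1-|i|}$. So the numbers $w_k=\phi_k(r)^{1/p}/d(k)$ satisfy
$$
\#\{k:w_k\ge y\}\le\frac2y\sum_{i\in\mathbb Z}2^{(1-|i|)/p}\lesssim\frac1y,\qquad y>0 .
$$
Thus the position $\pi(k)$ of $w_k$ in the decreasing rearrangement of this sequence satisfies $\pi(k)\lesssim1/w_k$. By Lemma~\ref{le:A}(iii),
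$$
\sum_k|\wh f(k)|^p\,r^{pk}\,\phi_k(r)^{\frac2p-1}d(k)^{p-2}\lesssim M_p^p(r,f)\quad\text{if }p\le2,
$$
and the reverse inequality holds if $p\ge2$. Now integrate with respect to $\tau$. The substitution $u=N_k^{-p}\int_0^rs^{pk}\,d\tau(s)$ gives
$$
\int_0^1r^{pk}\phi_k(r)^{\frac2p-1}\,d\tau(r)=N_k^p\int_0^1\min\{u,1-u\}^{\frac2p-1}\,du\asymp N_k^p,
$$
and the lemma follows.
\end{proof}

Let $0<\varepsilon\le\frac14$; we take $\varepsilon=\frac14$ unless otherwise stated. Starting from $0$, divide $\N_0$ into consecutive \emph{blocks} $Q$, where the block with first element $a$ has $|Q|=\lceil\varepsilon d(a)\rceil$ elements. Put
$$
Q^*=\{x:|x-a|\le2(|Q|-1)\},\qquad\vr_Q=e^{\psi'(a)},\qquad
e_Q(z)=\sum_{k\in Q^*}\frac{z^k}{N_a\,\vr_Q^{k-a}} .
$$
Note that $2(|Q|-1)<2\varepsilon d(a)\le d(a)/2$. By \eqref{eq:d} and \eqref{eq:tangent}, $Q^*$ is a flat subinterval of $[0,\infty)$, and $d(k)\asymp|Q|$ for $k\in Q^*$. Consequently each $k$ lies in a bounded number of the intervals $Q^*$, so these can be divided into a bounded number of disjoint families. By Lemmas~\ref{le:flat} and~\ref{le:A}(iv),
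\begin{equation}\label{eq:eQ}
\nm{e_Q}_{A^p_\nu}\asymp\nm{e_Q}_{HL^p_\nu}\asymp|Q|^{1/p'} .
\end{equation}
If $u$ is a positive convex sequence on $Q^*$ and $k\in Q$, then $u_k$ is at most the mean of the $u_{k+h}$, $|h|<|Q|$. Hence
\begin{equation}\label{eq:mean}
\max_Qu\le\frac1{|Q|}\sum_{k\in Q^*}u_k,
\qquad\text{and in particular}\qquad
\max_{k\in Q}\frac{t^k}{N_k}\le\frac{e_Q(t)}{|Q|},\quad t>0 .
\end{equation}

\begin{lemma}\label{le:major}
Let $1<p<\infty$.
\begin{itemize}
\item[(i)] For each $f\in A^p_\nu$ there is $F$ with nonnegative coefficients such that $|f|\le F$ on $(0,1)$ and $\nm F_{HL^p_\nu}\lesssim\nm f_{A^p_\nu}$.
\item[(ii)] For each $F\in\PP$ there is $G\in\PP$ such that $F\le G$ on $(0,1)$ and $\nm G_{A^p_\nu}\lesssim\nm F_{HL^p_\nu}$. The coefficients of $G$ are supported in the union of those $Q^*$ for which $S_QF\ne0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $p\le2$, take $\wh F=|\wh f|$ and use Lemma~\ref{le:HL}. If $p>2$, Lemma~\ref{le:flat} and \eqref{eq:mean} show that $F=C\sum_Q|Q|^{-1/p'}\nm{S_Qf}_{A^p_\nu}\,e_Q$ is a majorant. By \eqref{eq:eQ} and Lemma~\ref{le:A}(ii),
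$$
\nm F_{HL^p_\nu}^p\lesssim\sum_Q\nm{S_Qf}_{A^p_\nu}^p\lesssim\nm f_{A^p_\nu}^p .
$$

(ii) If $p\ge2$, take $G=F$. If $p<2$, take $G=\sum_Q|Q|^{-1}\big(\sum_{k\in Q}\wh F(k)N_k\big)e_Q$, which majorizes $F$ by \eqref{eq:mean}. Lemma~\ref{le:A}(ii), \eqref{eq:eQ} and H\"older's inequality give
\[
\nm G_{A^p_\nu}^p\lesssim\sum_Q\frac1{|Q|}\Big(\sum_{k\in Q}\wh F(k)N_k\Big)^p
\le\sum_Q|Q|^{p-2}\sum_{k\in Q}\wh F(k)^pN_k^p\asymp\nm F_{HL^p_\nu}^p.\qedhere
\]
\end{proof}

It follows that the boundedness of $\Ho:A^p_\nu\to A^q_\mu$ can be checked on polynomials. Indeed, if the norm inequality holds for them, then $G\mapsto\int_0^1G\om\,dt=2\om_1\Ho(G)(0)$ is bounded on polynomials. Lemma~\ref{le:major} and monotone convergence then give $\int_0^1|f|\om\,dt\le C\nm f_{A^p_\nu}$ for all $f\in A^p_\nu$, and the inequality extends by density.

\section{Hilbert-type operators on Lebesgue and Hardy--Littlewood spaces}\label{sec:leb}

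The kernels $t^n$ and $\om_{n+k}$ have monotone ratios, that is, they are totally positive of order two in the terminology of \cite{Ka}. We use this in a stopping time argument of the kind familiar from weighted Hardy inequalities. The condition that appears is modelled on Muckenhoupt's \cite{Mu}. As $A^q_\mu$ is not a lattice, we need to control the variation of the coefficients as well as their size.

\begin{lemma}\label{le:stop}
Let $1<p\le q<\infty$. Let $Y=HL^q_\mu$, or let $Y=A^q_\mu$ and $q\le2$. Let $\sigma$ be an absolutely continuous positive measure on $(0,b)$, $b\le\infty$. Let $K(n,t)>0$ be such that $K(n,t)/K(m,t)$ is nondecreasing in $t\in(0,b)$ whenever $m<n$, with each $K(n,\cdot)$ measurable. Write $K_t=\sum_nK(n,t)z^n$, and assume that
$$
C_0=\sup_{n,t}\frac{\nm{S_nK_t}_Y}{K(n,t)}\Big(\int_0^tK(n,s)^{p'}\,d\sigma(s)\Big)^{1/p'}<\infty .
$$
Then $K(n,\cdot)\in L^{p'}(\sigma)$ for all $n$, and $g=\sum_nz^n\int K(n,s)f(s)\,d\sigma(s)$ satisfies $\nm g_Y\lesssim C_0\nm f_{L^p(\sigma)}$.
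\end{lemma}

\begin{proof}
It suffices to show that $\nm{S_{n_0}g}_Y\lesssim C_0\nm f_{L^p(\sigma)}$ for every $n_0$ and every nonzero $f$ vanishing near $b$. For such $f$ all the integrals converge. The estimate then yields $K(n,\cdot)\in L^{p'}(\sigma)$ by duality, and the general case follows by dominated convergence and Fatou's lemma. Put
$$
\alpha(n,t)=\int_0^t\frac{K(n,s)}{K(n,t)}|f(s)|\,d\sigma(s),\qquad
\beta(n,t)=\int_t^b\frac{K(n,s)}{K(n,t)}|f(s)|\,d\sigma(s).
$$
The first integrand is nonincreasing in $n$ and the second is nondecreasing in $n$.

Given $n_j\ge0$, choose $t_j$ with $\alpha(n_j,t_j)=\beta(n_j,t_j)$, and call this common value $\alpha_j$. Let $n_{j+1}$ be the largest $n<n_j$ such that $\alpha(n,t_j)>2\alpha_j$. If there is none, put $n_{j+1}=-1$ and $t_{j+1}=0$, and stop. The intervals $I_j=(n_{j+1},n_j]$ partition $\{0,\dots,n_0\}$. We have
$$
\wh g(n)=m_nK(n,t_j),\qquad\text{where}\quad m_n=\int_0^b\frac{K(n,s)}{K(n,t_j)}f(s)\,d\sigma(s).
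$$
On $I_j$ the function $\alpha(\cdot,t_j)$ stays between $\alpha_j$ and $2\alpha_j$, and $\beta(\cdot,t_j)$ between $0$ and $\alpha_j$. By the monotonicity of the integrands, $\sup_{I_j}|m|\le3\alpha_j$ and $\operatorname{Var}_{I_j}m\le2\alpha_j$. Lemma~\ref{le:A}(i) gives
\begin{equation}\label{eq:stop1}
\nm{S_{I_j}g}_Y\lesssim\alpha_j\nm{S_{n_j}K_{t_j}}_Y .
\end{equation}

We claim that $t_{j+1}<t_j$ and
\begin{equation}\label{eq:stop2}
\alpha_j\le4\int_{t_{j+1}}^{t_j}\frac{K(n_j,s)}{K(n_j,t_j)}|f(s)|\,d\sigma(s).
\end{equation}
This is clear if $n_{j+1}=-1$. Otherwise $\alpha(n_{j+1},t_j)>2\beta(n_{j+1},t_j)$. So the measure $K(n_{j+1},s)|f(s)|\,d\sigma(s)$ has more than two thirds of its mass in $(0,t_j)$, and exactly half of it in $(0,t_{j+1})$. Thus $t_{j+1}<t_j$, and the mass of $(0,t_{j+1})$ is at most three times that of $(t_{j+1},t_j)$. The last inequality persists when the measure is multiplied by the nondecreasing function $K(n_j,s)/K(n_{j+1},s)$. This proves \eqref{eq:stop2}.

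By \eqref{eq:stop1}, \eqref{eq:stop2} and H\"older's inequality, $\nm{S_{I_j}g}_Y^p\lesssim C_0^p\int_{t_{j+1}}^{t_j}|f|^p\,d\sigma$. Finally, Lemma~\ref{le:A}(ii) and $p\le q$ imply
\begin{equation}\label{eq:upper}
\nm{S_{n_0}g}_Y^p\lesssim\sum_j\nm{S_{I_j}g}_Y^p,
\end{equation}
and the proof is complete.
\end{proof}

The lower bounds come from the following case of Lemma~\ref{le:A}(i). Let $Y\in\{A^q_\mu,HL^q_\mu\}$, $1<q<\infty$, and suppose that $\wh h(m)=R(m)\wh g(m)$ with $R>0$. Applying the multiplier $1/R$ to $h$, we obtain
\begin{equation}\label{eq:mono}
\begin{aligned}
R(n)\nm{S_ng}_Y&\lesssim\nm h_Y&&\text{if $R$ is nonincreasing},\\
R(n)\nm{S_{[n,\infty)}g}_Y&\lesssim\nm h_Y&&\text{if $R$ is nondecreasing}.
\end{aligned}
\end{equation}
From now on $g_k=\Ho(z^k)$. For a fixed $k$ and $F\in\PP$, the ratio of the coefficients of $\Ho(F)$ to those of $g_k$ is
$$
R_F(m)=\sum_j\wh F(j)\,\frac{\om_{m+j}}{\om_{m+k}} .
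$$
Since the moments are log-convex, $R_F$ is nonincreasing if $\deg F\le k$, and nondecreasing if $F=S_{[k,\infty)}F$. By $\ell^p$ duality,
\begin{equation}\label{eq:Mdual}
\M(Y)\asymp\sup\big\{R_F(n)\nm{S_ng_k}_Y:\ n,k\in\N_0,\ F\in\PP,\ \deg F\le k,\ \nm F_{HL^p_\nu}\le1\big\}.
\end{equation}

\begin{lemma}\label{le:lattice}
Let $1<p,q<\infty$ and $Y\in\{A^q_\mu,HL^q_\mu\}$. Then
$$
\M(Y)\lesssim\nm\Ho_{HL^p_\nu\to Y}\qquad\text{and}\qquad\LL(Y)\lesssim\nm\Ho_{L^p_{v,[0,1)}\to Y}.
$$
If $p$, $q$ and $Y$ are as in Lemma~\ref{le:stop}, the reverse inequalities hold as well.
\end{lemma}

\begin{proof}
The first inequality follows from \eqref{eq:mono} and \eqref{eq:Mdual}. For the second, let $f\ge0$ be supported in $(0,r)$. Apply \eqref{eq:mono} with $h=\Ho(f)$, $g=K^\om_r$ and $R(m)=\int_0^rf(t)(t/r)^m\om(t)\,dt$, and take the supremum over all such $f$ of norm one.

For the reverse inequalities we use Lemma~\ref{le:stop}. In the case of $L^p_{v,[0,1)}$ take $b=1$, $K_t=K^\om_t$ and $d\sigma=\om^{p'}v^{1-p'}dt$, and apply it to the function $f\cdot(v/\om)^{p'-1}$. In the case of $HL^p_\nu$ take $b=\infty$, $K_t=g_{\lfloor t\rfloor}$ and $d\sigma=\sigma_{\lfloor t\rfloor}dt$, where $\sigma_j=N_j^{-p'}d(j)^{p'-2}$. Apply it to the function equal to $\wh f(j)/\sigma_j$ on $[j,j+1)$, whose norm in $L^p(\sigma)$ is $\nm f_{HL^p_\nu}$. In both cases the condition $K(0,\cdot)\in L^{p'}(\sigma)$ shows that $\int_0^1|f|\om\,dt<\infty$ and that the function $g$ of Lemma~\ref{le:stop} is $\Ho(f)$.
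\end{proof}

\section{Hilbert-type operators between Bergman spaces}\label{sec:berg}

Testing on $z^k$ gives $\nm{g_k}_{A^q_\mu}\le\nm\Ho N_k$. In fact a factor $d(k)^{1/p}$ can be gained, and this is what allows us to replace $HL^p_\nu$ by $A^p_\nu$.

\begin{lemma}\label{le:column}
Let $1<p,q<\infty$. Then $\nm{g_k}_{A^q_\mu}\lesssim\nm\Ho_{A^p_\nu\to A^q_\mu}\,N_k\,d(k)^{-1/p}$ for all $k\in\N_0$.
\end{lemma}

\begin{proof}
Let $Q$ be the block containing $k$, let $\vr=\vr_Q$, and put $G_\pm=z^k\sum_{0\le h<|Q|}(z/\vr)^{\pm h}$. The coefficients of these polynomials are supported in $Q^*$, so $\nm{G_\pm}_{A^p_\nu}\asymp N_k|Q|^{1/p'}$ by Lemma~\ref{le:flat}.

The ratios $\om_{m+1}/\om_m$ increase to $1$, so there is a least $n\in\N_0$ with $\om_{n+k+1}\ge\vr\,\om_{n+k}$. Then $R_{G_+}(n)\ge|Q|$, and $R_{G_-}(n-1)\ge|Q|$ if $n\ge1$. By \eqref{eq:mono}, with the convention $S_{-1}=0$,
$$
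|Q|\big(\nm{S_{n-1}g_k}_{A^q_\mu}+\nm{S_{[n,\infty)}g_k}_{A^q_\mu}\big)
\lesssim\nm{\Ho(G_-)}_{A^q_\mu}+\nm{\Ho(G_+)}_{A^q_\mu}\lesssim\nm\Ho N_k|Q|^{1/p'} .
$$
Since $|Q|\asymp d(k)$, the assertion follows.
\end{proof}

\begin{Prf}{Theorem~\ref{th:main}}
The statements about $L^p_{v,[0,1)}$ are contained in Lemma~\ref{le:lattice}. The upper bound for $\nm\Ho=\nm\Ho_{A^p_\nu\to A^q_\mu}$ follows from Lemmas~\ref{le:HL} and~\ref{le:lattice}.

To prove the lower bound, let $1<p,q<\infty$ and let $n,k,F$ be as in \eqref{eq:Mdual}. Write $F=F_1+F_2$, where $F_2$ is the sum of $S_QF$ over the boundedly many blocks with $k\in Q^*$. If $S_QF_1\ne0$, then $Q^*\subset[0,k)$. Hence the majorant $G$ of $F_1$ given by Lemma~\ref{le:major}(ii) has degree at most $k$, and \eqref{eq:mono} yields
$$
R_{F_1}(n)\nm{S_ng_k}_{A^q_\mu}\le R_G(n)\nm{S_ng_k}_{A^q_\mu}\lesssim\nm{\Ho(G)}_{A^q_\mu}\lesssim\nm\Ho .
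$$
For $F_2$ we apply \eqref{eq:mono} to each monomial and then use Lemma~\ref{le:column}:
$$
R_{F_2}(n)\nm{S_ng_k}_{A^q_\mu}\lesssim\sum_j\wh{F_2}(j)\nm{g_j}_{A^q_\mu}
\lesssim\nm\Ho\sum_{Q:\,k\in Q^*}|Q|^{-1/p}\sum_{j\in Q}\wh F(j)N_j .
$$
By H\"older's inequality, the contribution of each $Q$ to the last sum is at most $|Q|^{1-2/p}(\sum_{j\in Q}\wh F(j)^pN_j^p)^{1/p}\lesssim1$. Therefore $\M(A^q_\mu)\lesssim\nm\Ho$.
\end{Prf}

The next lemma is a counterpart for Bergman spaces of \cite[Lemma~8]{PdR}.

\begin{lemma}\label{le:equiv}
Let $1<q<\infty$ and assume \eqref{eq:comp}. If $\varphi\ge0$ on $[0,1)$ and $\int_0^1\varphi\om\,dt<\infty$, then $\nm{\Ho(\varphi)}_{A^q_\mu}\asymp\nm{\Ho(\varphi)}_{HL^q_\mu}$.
\end{lemma}

\begin{proof}
We use the notation of Section~\ref{sec:est} for the pair $(q,\mu)$, with $\varepsilon=1/(4\kappa)$. We may assume that $g=\Ho(\varphi)\ne0$. Let $Q$ be a block with first element $a$. By \eqref{eq:comp}, the inequality \eqref{eq:tangent} for the pair $(2,\om)$ and the point $a$ is valid on $Q^*$. So on $Q^*$ the sequence $\om_{2n+1}$ is a geometric sequence times a sequence $y_n\in[1,16]$, and $y$ is nondecreasing on $Q$. The sequence $(n+1)^{-1}\int_0^1\varphi(t)t^n\om(t)\,dt$ is log-convex. Hence
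$$
\wh g(n)\,N_a\vr_Q^{n-a}=\frac{x_n}{y_n},\qquad n\in Q^*,
$$
where $x$ is log-convex and $x_n\asymp\wh g(n)N_n$. Put $m_Q=\max_Qx$.

If $q\ge2$, then \eqref{eq:mean}, Lemma~\ref{le:flat} and Lemma~\ref{le:A}(ii) give
$$
\nm g_{HL^q_\mu}^q\lesssim\sum_Q|Q|^{q-1}m_Q^q
\lesssim\sum_Q\frac1{|Q|}\Big(\sum_{n\in Q^*}\wh g(n)N_n\Big)^q
\lesssim\sum_Q\nm{S_{Q^*}g}_{A^q_\mu}^q\lesssim\nm g_{A^q_\mu}^q .
$$
If $q\le2$, observe that $S_Qg$ is obtained from $S_Qe_Q$ by the multiplier $x/y$, whose supremum and variation on $Q$ are $\lesssim m_Q$. By Lemma~\ref{le:A}, \eqref{eq:eQ}, and \eqref{eq:mean} applied to $x^q$,
$$
\nm g_{A^q_\mu}^q\lesssim\sum_Q\nm{S_Qg}_{A^q_\mu}^q\lesssim\sum_Q|Q|^{q-1}m_Q^q
\lesssim\sum_Q|Q|^{q-2}\sum_{n\in Q^*}\wh g(n)^qN_n^q\lesssim\nm g_{HL^q_\mu}^q .
$$
In both cases the opposite inequality is Lemma~\ref{le:HL}.
\end{proof}

\begin{Prf}{Theorem~\ref{th:moments}}
Suppose that $\Ho:HL^p_\nu\to HL^q_\mu$ is bounded. Let $f\in A^p_\nu$ and let $F$ be its majorant from Lemma~\ref{le:major}(i). On $(0,1)$, the positive and negative parts of $\operatorname{Re}f$ and $\operatorname{Im}f$ are at most $F$. So Lemma~\ref{le:equiv} gives
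$$
\nm{\Ho(f)}_{A^q_\mu}\lesssim\nm{\Ho(F)}_{HL^q_\mu}\lesssim\nm\Ho_{HL^p_\nu\to HL^q_\mu}\nm f_{A^p_\nu}.
$$
Conversely, let $F\in\PP$ and let $G$ be as in Lemma~\ref{le:major}(ii). Then
$$
\nm{\Ho(F)}_{HL^q_\mu}\le\nm{\Ho(G)}_{HL^q_\mu}\lesssim\nm{\Ho(G)}_{A^q_\mu}\lesssim\nm\Ho_{A^p_\nu\to A^q_\mu}\nm F_{HL^p_\nu}.
$$
This extends to all of $HL^p_\nu$ by positivity and monotone convergence, and the first assertion is proved. Norms of operators on $L^p_{v,[0,1)}$ can be computed, up to a constant, on nonnegative functions. Hence Lemma~\ref{le:equiv} also gives $\nm\Ho_{L^p_{v,[0,1)}\to A^q_\mu}\asymp\nm\Ho_{L^p_{v,[0,1)}\to HL^q_\mu}$. The remaining assertions now follow from Lemma~\ref{le:lattice}.
\end{Prf}

\begin{Prf}{Theorem~\ref{th:doubling}}
Assume that $\Ho$ is bounded on $A^p_\nu$. Let $a,m\in\N$ with $a\le6m$, and put $b=a+m$. By Lemma~\ref{le:A}(iv), $r^b\sum_{n=a}^b\wh{g_k}(n)\lesssim m^{1/p}M_p(r,g_k)$. Taking norms in $L^p(\tau)$ and using Lemma~\ref{le:column}, we get
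\begin{equation}\label{eq:test}
\frac{\om_{b+k}}{\om_{2a+1}}\,N_b\lesssim\Big(\frac m{d(k)}\Big)^{1/p}N_k,\qquad k\in\N_0 .
\end{equation}

Suppose that $\nu\in\DD$. Following the choice of indices in \cite[Section~3]{MPR}, take $k=m$ and $a=6m$. Then \eqref{eq:test} gives $\om_{8m}\lesssim\om_{12m}$. Hence $\om_{16m}\lesssim\om_{36m}$, and $\om\in\DD$ by Lemma~\ref{le:B}.

Suppose that $\om\in\DD$. Take $a=m$ and $k=4m$, and put $\Delta=\log(N_{2m}/N_{4m})$. Since $\delta(4m,2m)\le\Delta$, \eqref{eq:d} and \eqref{eq:test} give $e^\Delta\lesssim(1+\Delta)^{1/p}$. So $\Delta$ is bounded in $m$, and $\nu\in\DD$ by Lemma~\ref{le:B}.

We may thus assume, for both implications, that $\om,\nu\in\DD$. Then \eqref{eq:comp} holds and $d(k)\asymp k+1$. Put $U_n=\nu_n/((n+1)\om_n^p)$. Splitting the integral at the points $1-\frac1{n+1}$ and using Lemma~\ref{le:B}, we see that \eqref{eq:doubling} is equivalent to
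\begin{equation}\label{eq:U}
\Sigma_k:=\sum_{n=0}^k\frac{U_n}{n+1}\lesssim U_k,\qquad k\in\N_0 .
\end{equation}
If $\Ho$ is bounded, Lemmas~\ref{le:equiv} and~\ref{le:column} give $\om_k^p\Sigma_k\lesssim\nm{g_k}_{HL^p_\nu}^p\lesssim\nu_k/(k+1)$, which is \eqref{eq:U}.

Conversely, assume \eqref{eq:U}. As in the case $\om=1$ \cite[Section~2.1]{PR}, this condition improves itself. By doubling, $\Sigma_k\asymp U_k$. Moreover $\Sigma_{k-1}\le(1-\frac\eta{k+1})\Sigma_k$ for some $\eta\in(0,1)$. Therefore $U_n\lesssim(\frac{n+1}{k+1})^\eta U_k$ for $n\le k$. When $HL^p_\nu$ is identified with $\ell^p$, the entries of the matrix of $\Ho$ are comparable to
$$
\frac{c_{n,k}}{(n+1)^{1/p}(k+1)^{1/p'}},\qquad
c_{n,k}=\Big(\frac{(k+1)\nu_n}{(n+1)\nu_k}\Big)^{\frac1p}\frac{\om_{n+k}}{\om_n}
\lesssim\min\Big\{\frac{n+1}{k+1},\frac{k+1}{n+1}\Big\}^{\frac\eta p}.
$$
The sums $\sum_kc_{n,k}/(k+1)$ and $\sum_nc_{n,k}/(n+1)$ are bounded, so this matrix is bounded on $\ell^p$ by H\"older's inequality. Theorem~\ref{th:moments} finishes the proof.
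\end{Prf}

\section{Hilbert-type operators and coefficient multipliers}\label{sec:mult}

In this section $2<p<\infty$, $\la\subset(0,1]$ is fixed, and $\nm\cdot$ is the norm of $A^p_\nu$. By a classical Laplace transform formula, the radial weight
\begin{equation}\label{eq:levy}
\ell_c(r)=\frac c{2\sqrt\pi\,r}\Big(\log\frac1r\Big)^{-3/2}\exp\Big(-\frac{c^2}{4\log(1/r)}\Big),\qquad c>0,
\end{equation}
has moments $e^{-c\sqrt x}$. Thus $\om=\ell_{8\sqrt2}$. We obtain $\nu$ by adding to $\ell_{8\sqrt p}$ finitely many narrow bumps at each stage $M=2,3,\dots$. At stage $M$, the operator $\Ho$ will take functions that live on different circles to functions that live on one circle and have equally spaced frequencies.

\subsection*{The profile}
Fix $M$. Put $\eta_j=3+j/M$ for $0\le j\le M$, and $\Gamma(\xi)=(16+2\xi^2)/3$. We call $-5,-\frac52,\eta_0,\dots,\eta_M$ the nodes. Let $\Psi$ be the continuous function which equals $\xi^2$ outside $(-5,4)$, is affine between consecutive nodes, and satisfies $\Psi(-\frac52)=\frac{34}3$ and $\Psi(\eta_j)=\Gamma(\eta_j)$. It is convex, its slope jumps at every node, and it is constant on $[-\frac52,3]$.

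The function $\Psi-\Gamma$ vanishes at the points $\eta_j$ and is positive elsewhere. Near $\eta_j$,
\begin{equation}\label{eq:cusp}
(\Psi-\Gamma)(\eta)\ge\frac{|\eta-\eta_j|}{2M},\qquad\text{and}\qquad
(\Psi-\Gamma)(\eta)\le\frac{|\eta-\eta_j|}{M}\quad\text{if }0<j<M.
\end{equation}
The function $\Theta(\xi)=\Psi(\xi)-\xi^2$ satisfies $0\le\Theta\le\frac{34}3$, and $\Theta\le\frac{11}2$ outside $[-\frac52,3]$. Hence $P(\xi,\eta)=\Theta(\xi)-\Theta(\eta)-\frac12(\xi-\eta)^2$ satisfies
\begin{equation}\label{eq:P}
\begin{aligned}
P(\xi,\eta)&=6-\tfrac32\big(\xi-\tfrac\eta3\big)^2-(\Psi-\Gamma)(\eta)&&\text{if }\xi\in[-\tfrac52,3],\\
P(\xi,\eta)&\le\tfrac{11}2&&\text{otherwise}.
\end{aligned}
\end{equation}
Put $\beta_0=\beta_M=1$ and $\beta_j=\la_j$ for $0<j<M$. Let $E$ be the continuous function which vanishes outside $[3,4]$, is affine between the nodes, and has $E(\eta_j)=\log(1/\beta_j)$.

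\subsection*{The weight}
For a large number $A=A_M$ define
$$
X=e^{24A}\Big(\frac M{\sqrt A}\Big)^{4/p},\qquad w=X^{3/4},\qquad h=\frac{Mw}{\sqrt A},\qquad\xi(x)=\frac{x-X}{w\sqrt A},
$$
so that
\begin{equation}\label{eq:norm}
e^{6A}w^{1/p'}h^{1/p}=X .
\end{equation}
We omit the index $M$ when no confusion can arise. The symbol $o(1)$ denotes a quantity which tends to $0$ as $A\to\infty$, for fixed $p$, $M$ and $\la$, uniformly in all other variables. We choose $A_2,A_3,\dots$ successively so large that $X_{M+1}>10^4X_M$, that the assertions made below for large $A$ hold, and that each of the finitely many terms $o(1)$ of stage $M$ has modulus at most $2^{-M}$. The constants in $\lesssim$ and $\asymp$ depend only on $p$.

Let $\tau_0$ be the tangent to $-8\sqrt x$ at $X$. By Taylor's formula,
\begin{equation}\label{eq:taylor}
-8\sqrt x=\tau_0(x)+A\,\xi(x)^2+o(1),\qquad|\xi(x)|\le20 .
\end{equation}
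For large $A$ the function $A\Psi+E$ is convex. On each of the $M+2$ intervals between consecutive nodes we can write
$$
\tau_0(x)+(A\Psi+E)(\xi(x))=\log(c\vr^x),\qquad\log\vr=-(4+o(1))X^{-1/2}.
$$
To each such pair $(c,\vr)$ we attach a bump, namely the multiple $u$ of the characteristic function of $[2^{-1/(2pX)}\vr,\vr]$ with $\int2ru(r)\,dr=c^p$. The weight $\nu$ is the sum of $\ell_{8\sqrt p}$ and the bumps of all stages.

\begin{lemma}\label{le:weight}
The function $\nu$ is a radial weight, and
$$
N_x\asymp\widetilde N_x:=e^{-8\sqrt x+\theta(x)}\quad(x\ge0),\qquad\text{where}\quad
\theta(x)=\sum_M(A\Theta+E)(\xi(x)).
$$
\end{lemma}

\begin{proof}
The contribution of $\ell_{8\sqrt p}$ to $N_x^p$ is comparable to $e^{-8p\sqrt x}$. That of a bump is at most $(c\vr^x)^p$, and at least half of this if $x\le2X$.

The function $\log(c\vr^x)+8\sqrt x$ is concave. By \eqref{eq:taylor} it is at least $-1$ at some point with $\xi(x)\in[-5,4]$. It is at most $-40A$ where $\xi(x)=\pm10$, because the affine pieces of $\Psi$ have slopes of modulus less than $6$. So it is at most $-40A$ whenever $|\xi(x)|\ge10$, and for these $x$ the whole stage contributes $o(1)e^{-8p\sqrt x}$. The case $x=0$ shows that $\nu$ is integrable.

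Now let $|\xi(x)|\le10$. By convexity and \eqref{eq:taylor}, the largest of the $M+3$ numbers $e^{-8p\sqrt x}$ and $(c\vr^x)^p$ is comparable to $\widetilde N_x^p$. At any point, at most two among the function $\xi^2$ and the affine pieces of $\Psi$, extended to the line, take the value $\Psi(\xi)$. By compactness, all but two of the $M+3$ numbers are $o(1)\widetilde N_x^p$. This proves the lemma.
\end{proof}

A direct computation gives
\begin{equation}\label{eq:Phi}
\frac{\widetilde N_x\,\om_{x+y}}{\om_{2x}\,\widetilde N_y}=e^{\Phi(x,y)},\qquad\Phi(x,y)=\theta(x)-\theta(y)-J(x,y),
\end{equation}
where
\begin{equation}\label{eq:J}
J(x,y)=8\big(\sqrt{2(x+y)}-\sqrt x-\sqrt y\big)=\frac{8(\sqrt x-\sqrt y)^2}{\sqrt{2(x+y)}+\sqrt x+\sqrt y}\ge3\big(x^{1/4}-y^{1/4}\big)^2 .
\end{equation}
If $\xi=\xi(x)$ and $\eta=\xi(y)$ lie in $[-20,20]$, then \eqref{eq:taylor} yields
\begin{equation}\label{eq:local}
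\Phi(x,y)=A\,P(\xi,\eta)+E(\xi)-E(\eta)+o(1).
\end{equation}
Define real numbers $k_j$ and $n_j$ by $\xi(k_j)=\eta_j$ and $\xi(n_j)=\eta_j/3$, and put
$$
V_j=\{x:|x-n_j|\le wA^{1/8}\},\qquad W_j=\{y:|y-k_j|\le wA^{-1/4}\},\qquad
T_M=\sum_{j=0}^MS_{V_j}\Ho S_{W_j}.
$$
All these intervals are disjoint, and the $V_j$ lie in the flat interval $I=I_M=\{x:-\frac52\le\xi(x)\le3\}$.

Two more estimates will be used. The Hausdorff--Young and Minkowski inequalities give
\begin{equation}\label{eq:HY}
\nm g\le\Big(\sum_n\big(N_n|\wh g(n)|\big)^{p'}\Big)^{1/p'} .
\end{equation}
For every flat interval $L$ and every $x\ge0$, integration of the pointwise bound in Lemma~\ref{le:flat} against $t^x\om(t)\,dt$ gives
\begin{equation}\label{eq:row}
\Big|\sum_{k\in L}\wh f(k)\om_{x+k}\Big|\lesssim|L|^{1/p}\,\nm{S_Lf}\,\max_{k\in L}\frac{\om_{x+k}}{N_k}.
\end{equation}

\begin{Prf}{Theorem~\ref{th:sharp}}
By the remark after Lemma~\ref{le:major}, we only need to consider polynomials $f$.

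\emph{Step 1. The operator $B=\Ho-\sum_MT_M$ is bounded.}
Cut $[0,\infty)$ at the fourth powers of the integers and at the points corresponding to the nodes of all stages. By Lemma~\ref{le:weight} and \eqref{eq:taylor}, the pieces are flat with uniform constants. Each interval $[i^4,(i+1)^4)$ consists of at most two pieces. So \eqref{eq:row} and \eqref{eq:Phi} give
$$
N_n|\wh{Bf}(n)|\lesssim s_n\nm f,\qquad s_n=\frac1{n+1}\sum_{i=0}^\infty(i+1)^{3/p}\max_ke^{\Phi(n,k)} .
$$
The maximum is taken over those $k\in[i^4,(i+1)^4)$ for which $(n,k)$ lies in none of the rectangles $V_j\times W_j$.

By \eqref{eq:J} we have $\Phi(n,k)\le-(n^{1/4}-k^{1/4})^2$ if $\theta(n)=0$. The same holds if $\xi(n)\in(-5,4)$ and $|\xi(k)|\ge20$ at some stage, since then $\theta(n)\le12A$ and $|n^{1/4}-k^{1/4}|\ge3\sqrt A$. These pairs contribute $\lesssim(n+1)^{\frac3{4p}-1}$ to $s_n$, and this sequence is in $\ell^{p'}$.

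There remain the pairs outside the rectangles with $\xi(n)\in(-5,4)$ and $|\xi(k)|<20$. If $k\notin\bigcup_jW_j$, then $\xi(k)$ is at distance at least $A^{-3/4}$ from every $\eta_j$. If $k\in W_j$ and $n\notin V_j$, then $|\xi(n)-\xi(k)/3|\ge\frac12A^{-3/8}$. By \eqref{eq:cusp}, \eqref{eq:P} and \eqref{eq:local}, in both cases $\Phi(n,k)\le6A-c_MA^{1/4}$ for large $A$, with $c_M>0$ independent of $A$. There are $\lesssim\sqrt A$ relevant values of $i$, and $i^3\asymp w$ for each of them. By \eqref{eq:norm}, these pairs contribute $\lesssim w^{-1/p'}A\,e^{-c_MA^{1/4}}$ to $s_n$. Since at most $10w\sqrt A$ values of $n$ are involved, this contribution has $\ell^{p'}$ norm $o(1)$.

We conclude that
\begin{equation}\label{eq:sn}
\sum_ns_n^{p'}\lesssim1,\qquad s_n\lesssim w^{-1/p'}\quad(n\in I_M),
\end{equation}
and $\nm{Bf}\lesssim\nm f$ follows from \eqref{eq:HY}.

\emph{Step 2. The functionals.}
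For $0\le j\le M$ put
$$
b_j(f)=\frac{w^{1/p'}\widetilde N_{n_j}}{2X\om_{2n_j}}\sum_{k\in W_j}\wh f(k)\,\om_{n_j+k}.
$$
By \eqref{eq:Phi}, \eqref{eq:local}, \eqref{eq:P} and \eqref{eq:norm},
$$
\frac{b_j(z^k)}{N_k}\asymp\beta_j\,h^{-1/p}\,e^{-A(\Psi-\Gamma)(\xi(k))},\qquad k\in W_j .
$$
By \eqref{eq:cusp}, the exponential factor is at most $e^{-|k-k_j|/(2h)}$, and it is at least $e^{-|k-k_j|/h}$ if $0<j<M$. Cut $W_j$ at the points $k_j+lh$, $l\in\mathbb Z$. The pieces are flat, so \eqref{eq:row} gives
\begin{equation}\label{eq:bj}
|b_j(f)|\lesssim\beta_j\nm{S_{W_j}f}.
\end{equation}

For $0<j<M$ let $f_j=h^{-1/p'}\sum_{k_j\le k\le k_j+h}z^k/N_k$. Then $f_j=S_{W_j}f_j$ and $b_j(f_j)\asymp\la_j$. Near $k_j$ the function $\log N_x$ differs by a bounded amount from a piecewise affine function whose slope jumps by $(\frac43+o(1))/h$ at $k_j$. Hence $\delta(k,Ch)>\frac1p\log4$ for $k_j\le k\le k_j+h$ and a suitable $C=C(p)$. Thus $d(k)\lesssim h$ for these $k$, and Lemma~\ref{le:HL} gives
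\begin{equation}\label{eq:fj}
\Big\|\sum_{0<j<M}a_jf_j\Big\|\lesssim\nm a_{\ell^p}.
\end{equation}

\emph{Step 3. The norm of $T_Mf$.}
Let $(c,\vr)$ be the pair attached to $I$, so that $\widetilde N_x=(1+o(1))c\vr^x$ on $I$. Write $\gamma(x)=e^{-3x^2/2}$. For $n\in V_j$ and $k\in W_j$ consider the quotient
$$
\frac{\om_{n+k}\,\om_{n_j+k_j}}{\om_{n+k_j}\,\om_{n_j+k}} .
$$
Its logarithm is the integral of $(\log\om_s)''\asymp w^{-2}$, at $s=x+y$, over $x$ from $n_j$ to $n$ and $y$ from $k_j$ to $k$. So the quotient is monotone in $k$ and equals $1+O(A^{-1/8})$. By Lemma~\ref{le:A}(i) and \eqref{eq:bj}, inserting it in the sum that defines $b_j(f)$ changes $b_j(f)$ by $o(1)\nm f$. Also, by \eqref{eq:local} and \eqref{eq:P},
$$
e^{\Phi(n,k_j)-\Phi(n_j,k_j)}=(1+o(1))\,\gamma\Big(\frac{n-n_j}w\Big),
$$
and $(n+1)\om_{2n+1}=(1+o(1))X\om_{2n}$. Altogether,
\begin{equation}\label{eq:TM}
c\vr^n\,\wh{T_Mf}(n)=w^{-1/p'}\gamma\Big(\frac{n-n_j}w\Big)\big(b_j(f)+o(1)\nm f\big),\qquad n\in V_j .
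\end{equation}

By the Hausdorff--Young inequality, $c\,T_Mf(\vr e^{is})$ differs by $o(1)\nm f$ in $L^p(-\pi,\pi)$ from $\sum_jb_j(f)u_j(s)$, where
$$
u_j(s)=w^{-1/p'}\sum_{n\in\mathbb Z}\gamma\Big(\frac{n-n_j}w\Big)e^{ins}
=\sqrt{\tfrac{2\pi}3}\,w^{1/p}e^{-w^2s^2/6}e^{in_js}+o(1),\qquad|s|\le\pi .
$$
The second equality is the Poisson summation formula. Now $n_j=n_0+jDw$ with $D=\sqrt A/(3M)\to\infty$. By periodicity,
$$
\int_{\mathbb R}e^{-py^2/6}\Big|\sum_{j=0}^Mb_je^{ijDy}\Big|^pdy\longrightarrow
\Big\|\sum_{j=0}^Mb_jz^j\Big\|_{H^p}^p\int_{\mathbb R}e^{-py^2/6}\,dy\qquad(D\to\infty),
$$
uniformly for $b$ in bounded subsets of $\mathbb C^{M+1}$. The substitution $y=ws$ and Lemma~\ref{le:flat} therefore give a constant $C_p>0$ such that
\begin{equation}\label{eq:TMnorm}
\nm{T_Mf}\asymp cM_p(\vr,T_Mf)=C_p\Big\|\sum_{j=0}^Mb_j(f)z^j\Big\|_{H^p}+o(1)\nm f .
\end{equation}

\emph{Step 4. The norm of $\Ho$.}
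Take $f=\sum_{0<j<M}a_j\la_jb_j(f_j)^{-1}f_j$. Then $\Ho(f)=T_Mf+Bf$, so \eqref{eq:fj}, \eqref{eq:TMnorm} and Step~1 give
$$
\Big\|\sum_{0<j<M}\la_ja_jz^j\Big\|_{H^p}\lesssim(1+\nm\Ho)\nm a_{\ell^p}.
$$
Since $M$ is arbitrary, $\nm\la_{(\ell^p,H^p)}\lesssim1+\nm\Ho$.

For the converse, note that the annuli $\Omega_M=\{z:X^{-1/2}\le\log\frac1{|z|}\le100X^{-1/2}\}$ are disjoint. If $X/2\le n\le2X$ and $z\in\D\setminus\Omega_M$, then $|z|^n\le e^{-50\sqrt X}+e^{4\sqrt X}|z|^{4X}$. By Lemma~\ref{le:weight}, the weighted $L^p$ norm of the right-hand side is $\lesssim e^{-12\sqrt X}\lesssim e^{-\sqrt X/2}N_n$. Since $N_n|\wh g(n)|\le\nm g$ for every $g$, the weighted $L^p$ norm of $T_Mf$ on $\D\setminus\Omega_M$ is $o(1)\nm{T_Mf}$. Using also \eqref{eq:TMnorm}, \eqref{eq:bj} and Lemma~\ref{le:A}(ii), we obtain
\begin{align*}
\Big\|\sum_MT_Mf\Big\|^p\lesssim\sum_M\nm{T_Mf}^p
&\lesssim\big(1+\nm\la_{(\ell^p,H^p)}\big)^p\sum_{M,j}\nm{S_{W_j}f}^p+\nm f^p\\
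&\lesssim\big(1+\nm\la_{(\ell^p,H^p)}\big)^p\nm f^p .
\end{align*}
Together with Step~1, this shows that $\nm\Ho\lesssim1+\nm\la_{(\ell^p,H^p)}$.

\emph{Step 5. The testing constant.}
Let $n,k,F$ be as in \eqref{eq:Mdual}, with $F\ne0$. Put $g=R_F(n)S_ng_k$ and $y_m=N_m\wh g(m)$. By \eqref{eq:HY} it suffices to show that $\sum_my_m^{p'}\lesssim1$.

Since $R_F$ is nonincreasing, the coefficients of $g$ do not exceed those of $\Ho(F)$. Moreover $\nm F\lesssim1$ by Lemma~\ref{le:HL}. Hence $y_m\lesssim s_m$ outside the intervals $I_M$, and by \eqref{eq:sn} only these intervals need to be considered. On $I_M$ we have $y_m\lesssim w^{-1/p'}$, by \eqref{eq:sn}, \eqref{eq:bj} and \eqref{eq:TM}.

For $m\in I_M\cap[0,n]$, the number $y_m$ is comparable to a fixed multiple of $e^{\zeta(m)}$, where
$$
\zeta(x)=x\log\vr+16\sqrt x-8\sqrt{2(x+k)},\qquad\zeta''(x)\le-(4-2\sqrt2)x^{-3/2}\le-w^{-2}\quad\text{on }I_M .
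$$
Therefore $\sum_{I_M}y_m^{p'}\lesssim w\max_{I_M}y_m^{p'}\lesssim1$. We use this bound for the stages, at most two, for which $[X/4,4X]$ contains $n$ or $k$.

Consider any other stage. If $n<X/4$, it contributes nothing. If $n>4X$, put $m'=\lfloor2X\rfloor$ when $k>4X$, and $m'=\lceil X/2\rceil$ when $k<X/4$. From $\partial_xJ(x,k)=4\big(\sqrt{2/(x+k)}-1/\sqrt x\big)$ we see that $J(m,k)-J(m',k)\ge c_0\sqrt X$ for $m\in I_M$, with an absolute constant $c_0>0$. Also $y_{m'}\lesssim s_{m'}\lesssim1$. So \eqref{eq:Phi} gives $y_m\lesssim e^{12A-c_0\sqrt X}$ on $I_M$, and the stage contributes $o(1)$. Hence $\M(A^p_\nu)\lesssim1$.

Finally, the sequence $\la_j\equiv1$ is not a multiplier from $\ell^p$ to $H^p$, by Lemma~\ref{le:A}(iv) and because $p>2$.
\end{Prf}

\section{Further comments}\label{sec:fc}

Let $v_\gamma(r)=(1-r^2)^{p-2}\big(\log\frac e{1-r^2}\big)^\gamma$, with $\gamma>p-1$. Norrbo \cite[Theorem~1.1]{No} proved that for $1<p\le2$ the operator $H:A^p_{v_\gamma}\to A^p_{v_\beta}$ is bounded if and only if $\gamma-\beta\ge p$. For $p>2$ he settled all cases except $\gamma-\beta=p$, and conjectured that the operator is bounded in that case too. This follows from Theorem~\ref{th:moments} and his result for sequence spaces \cite[Theorem~1.2]{No}. It can also be read off directly from our criterion.

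\begin{corollary}
If $1<p<\infty$ and $\gamma>p-1$, then $H:A^p_{v_\gamma}\to A^p_{v_{\gamma-p}}$ is bounded.
\end{corollary}

\begin{proof}
Write $L_j=\log(j+3)$. All the weights involved belong to $\DD$, and the $j$-th moment of $v_\gamma$ is comparable to $(j+1)^{1-p}L_j^\gamma$. By Theorem~\ref{th:moments} we have to bound
$$
(n+k+1)\Bigg(\sum_{m=0}^n\frac{L_m^{\gamma-p}}{(m+1)(m+k+1)^p}\Bigg)^{\frac1p}
\Bigg(\sum_{j=0}^k\frac{(j+1)^{p'-1}L_j^{-\gamma(p'-1)}}{(n+j+1)^{p'}}\Bigg)^{\frac1{p'}} .
$$
Since $\gamma-p>-1$, the second factor is $\lesssim(k+1)^{-1}L_{\min\{n,k\}}^{\gamma/p-1/p'}$. Since $\gamma(p'-1)>1$, the third factor is $\lesssim L_n^{1/p'-\gamma/p}$ if $n\le k$, and it is $\lesssim\frac{k+1}{n+1}L_k^{-\gamma/p}$ if $k\le n$. In both cases the product is bounded.
\end{proof}

Next we observe that, in contrast with the Hardy space result \cite[Theorem~1]{MPR}, for every $1<p<\infty$ the operator $\Ho$ can be bounded on $A^p_\nu$ with neither weight in $\DD$. Take $\om=\ell_{8\sqrt2}$ and $\nu=\ell_{8\sqrt p}$ from \eqref{eq:levy}. Then $d_{2,\om}(k)\asymp d_{p,\nu}(k)\asymp(k+1)^{3/4}$, so Theorem~\ref{th:moments} applies. By \eqref{eq:J}, the entries of the matrix of $\Ho$ on $HL^p_\nu$, identified with $\ell^p$, are
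$$
\lesssim\frac1{n+1}\Big(\frac{n+1}{k+1}\Big)^{\frac34(1-\frac2p)}e^{-3(n^{1/4}-k^{1/4})^2}.
$$
Its row sums and column sums are bounded, so $\Ho$ is bounded on $A^p_\nu$.

Finally, Theorem~\ref{th:main} remains true for $2<q<p'$. In that range $p<2$, so Lemma~\ref{le:HL} applies as before, and the hypothesis $q\le2$ was otherwise used only for \eqref{eq:upper}. On the unit circle, the map $\{f_j\}\mapsto\sum_jS_{I_j}f_j$ is bounded from $\ell^2(L^2)$ to $L^2$, and from $\ell^1(L^s)$ to $L^s$ for $1<s<\infty$. By complex interpolation it is bounded from $\ell^p(L^q)$ to $L^q$ whenever $p<q<p'$. Minkowski's inequality then gives \eqref{eq:upper} for $Y=A^q_\mu$.

\end{document}
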